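\documentclass[a4paper,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Nearly optimal quantum repeaters for doubly entangled states
under arbitrary frequency-preserving noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang et al.\ proposed a quantum repeater that purifies photon pairs entangled
in polarization and frequency, and compared it with one earlier protocol for
one family of noisy states. Here we give a repeater for all noise that
preserves the frequency bins, and compare it with all heralded protocols based
on local operations and classical communication. Its end-to-end infidelity is
at most four times the smallest possible one, for any number of links, bins and
pairs. For one link the factor is $4/3$, which is sharp. For arbitrary
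dephasing the protocol also comes within a sharp factor of four of the limit for
non-entangling operations, and this determines the optimal error exponent. For
Gaussian timing jitter, and for the noise model of Wang et al., it is exactly
optimal at every distance.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Quantum key distribution \cite{BB84,Ekert} needs a good quantum channel between
two distant parties, and loss and noise limit the distance that a photon can
cover directly. In 1998, Briegel et al.\ showed how a quantum repeater removes
this limit \cite{Briegel}. The channel is cut into short links, the pairs on
each link are purified \cite{Bennett}, and the links are joined by entanglement
swapping.

In 2009, Wang et al.\ \cite{Wang} built a repeater on the purification of
doubly entangled photon states (DEPs) \cite{Xiao}. The scheme uses the fact that
a fiber disturbs the polarization and phase of a photon but hardly changes its
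frequency. Related ideas later led to deterministic purification \cite{Sheng}
and to single-pair purification experiments \cite{Hu,Ecker}. Recently, Kumar et
al.\ analyzed a repeater chain with such a single-pair step \cite{Kumar}. The
repeaters of Refs.~\cite{Wang,Kumar} are compared with recurrence purification.
That comparison does not tell how far they are from the best protocol based on
local operations and classical communication (LOCC).

The best heralded LOCC fidelity is known in small cases, such as one two-qubit
state \cite{Verstraete} or two copies of a Bell-diagonal state of rank at most
three \cite{Rozpedek}. In general dimension, Regula proved that the infidelity
of a distilled Bell pair is at least $1/(\Omega+1)$, where $\Omega$ is the
projective robustness of the input \cite{Regula}. He showed that non-entangling
operations attain this bound, and Shi studied the corresponding error exponents
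\cite{Shi}. Non-entangling operations cannot in general be carried out by
distant parties, so these results do not supply a repeater protocol.

In this paper we treat every noise on the transmitted photons that preserves
their frequency bins. We give a protocol whose infidelity is within a factor $4$
of the LOCC optimum for any chain, and within a sharp factor $4/3$ for one link.
We then find the sharp constant that separates LOCC from Regula's bound on these
links, and we solve two noise models exactly. The figure of merit is the heralded
fidelity, as in Ref.~\cite{Wang}; we do not optimize the success probability.
Section \ref{s2} describes the links and the protocol. Section \ref{s3} proves
the bounds and discusses imperfect operations, and Section \ref{s4} concludes.
The sharpness of the constants is proved in the Appendix.

\section{Quantum repeaters with frequency-splitting purification}\label{s2}

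Alice and Bob are connected by $N$ independent links. In each link the node
nearer to Alice, called the sender, prepares
\begin{equation}
\sum_{j=1}^{d}\sqrt{w_j}\,|e_j,\omega'_j\rangle_a|f_j,\omega_j\rangle_b ,
\end{equation}
where $\omega'_j,\omega_j$ are frequency bins and $e_j,f_j$ are polarizations.
The usual DEP is the case $d=2$. The sender keeps photon $a$, whose state in bin
$j$ we write as $|j\rangle_a$, and transmits photon $b$ to the next node, called
the receiver. We assume only that the channel does not move the photon between
bins. Conditioned on arrival, the link is in a state
\begin{equation}\label{link}
\rho_C=\sum_{j,j'}|j\rangle\langle j'|_a\otimes
\big(|j\rangle\langle j'|\otimes C_{jj'}\big)_b .
\end{equation}
Here $C\ge0$ is a matrix of unit trace with $k\times k$ blocks $C_{jj'}$, and
$k$ is the number of internal modes in a bin.

The case $k=1$ is arbitrary dephasing, and $\rho_C$ is then a general maximally
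correlated state. The case $k=2$ also includes arbitrary frequency-dependent
polarization noise. A link that holds $n$ pairs, even with correlated noise,
again has the form (\ref{link}), with $d^n$ bins and $k^n$ internal modes.

The purification step splits the bins into two classes by signs $s_j=\pm1$ and
turns the class into a polarization, $|{+1}\rangle=|H\rangle$ and
$|{-1}\rangle=|V\rangle$. For a vector $t=(t_j)$ with $t_j\in\mathbb C^k$, the
two nodes apply the filters
\begin{equation}\label{filter}
A=\sum_j|s_j\rangle\langle j|,\qquad
B=\sum_j|s_j\rangle\langle j|\otimes t_j^\dagger .
\end{equation}
Let $S$ be the matrix that multiplies bin $j$ by $s_j$. The output lies in the
span of $|\Phi^\pm\rangle=(|HH\rangle\pm|VV\rangle)/\sqrt2$, and in this basis
it is
\begin{equation}\label{out}
\frac12\begin{pmatrix}t^\dagger Ct&t^\dagger CSt\\
t^\dagger SCt&t^\dagger SCSt\end{pmatrix}.
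\end{equation}
The largest ratio of the two diagonal entries is
\begin{equation}\label{K}
K=\min\{K':\ SCS\le K'C\ \text{for all sign matrices }S\},
\end{equation}
since $SCS\le K'C$ is equivalent to $C\le K'SCS$. The nodes use an $S$ and a $t$
that attain this ratio.

If $1<K<\infty$, then $Ct=K\,SCSt$, and so $t^\dagger SCt=K\,t^\dagger CSt$.
The two off-diagonal entries of (\ref{out}) are complex conjugates, so both
vanish. The normalized output is therefore
\begin{equation}\label{pair}
\frac{K|\Phi^+\rangle\langle\Phi^+|+|\Phi^-\rangle\langle\Phi^-|}{K+1}.
\end{equation}
If $K=1$, the state (\ref{pair}) is separable and the nodes prepare it directly.
If $K=\infty$, there are $S$ and $t$ with $CSt=0$ and $Ct\ne0$, and the output
is exactly $|\Phi^+\rangle$.

For a single pair, (\ref{filter}) needs only single-photon elements, of the kind
used in Ref.~\cite{Wang}. The sender demultiplexes the bins and sets the
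polarization of bin $j$ to $|s_j\rangle$. She then converts the bins to a common
wavelength and measures the bin index in the Fourier basis. The outcome leaves
known phases on the bins, which the receiver removes. The receiver applies the
contraction $B/\nu$, where $\nu^2=\max_\pm\sum_{s_j=\pm1}|t_j|^2$, with wave
plates, wavelength conversion and an interferometer. With ideal elements the
success probability is
\begin{equation}\label{prob}
P=\frac{t^\dagger Ct+t^\dagger SCSt}{2\nu^2}.
\end{equation}
For $n>1$ the filters act jointly on $n$ photons and in general require
multi-photon gates.

Finally, every intermediate node performs a Bell measurement and announces the
result, and Bob applies the Pauli correction. The phase errors of the links add
modulo two. If link $l$ has the constant $K_l$, Alice and Bob obtain the fidelity
\begin{equation}\label{FN}
F_N=\frac12\Big(1+\prod_{l=1}^N\frac{K_l-1}{K_l+1}\Big).
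\end{equation}

\section{Efficiency of long distance communication with frequency-splitting
repeaters}\label{s3}

Let $F_N^{\rm opt}$ be the supremum of the fidelity with $|\Phi^+\rangle$ over
all heralded LOCC protocols on the same $N$ link states. The nodes may act
jointly on all their photons, purify and swap in any nested order, and accept
with arbitrarily small probability. Our main result is that, for all link
states of the form (\ref{link}),
\begin{equation}\label{main}
1-F_1\le\tfrac43\,(1-F_1^{\rm opt}),\qquad
1-F_N\le4\,(1-F_N^{\rm opt})\quad\text{for every }N .
\end{equation}

The accepted output of any protocol is a sum of terms, each produced by a
product of local Kraus operators. The upper bounds below are linear inequalities
for the unnormalized output, so it suffices to prove them for one such term. We
write $\Phi=|\Phi^+\rangle\langle\Phi^+|$ and $\|v\|_C^2=v^\dagger Cv$.

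\emph{One link.} Put $R=F_1^{\rm opt}/(1-F_1^{\rm opt})$. We show that
\begin{equation}\label{43}
K\le R\le\tfrac43K ,
\end{equation}
which gives the first part of (\ref{main}). The left inequality is
(\ref{pair}), and for the right one we may assume $K<\infty$.

Consider arbitrary filters $A$ and $B$ onto qubits. We may assume that
$a_j=A|j\rangle$ is a unit vector, because its norm can be moved into $B$. Let
$m_j\in\mathbb R^3$ be its Bloch vector. Define vectors $t,v_1,v_2,v_3$ by
expanding in the Bell basis,
\begin{equation}
a_j\otimes B|j,\alpha\rangle=\bar t_{j\alpha}|\Phi^+\rangle
+\sum_{\mu=1}^3\bar v_{\mu,j\alpha}\,(\sigma_\mu\otimes I)|\Phi^+\rangle ,
\end{equation}
where $\alpha$ labels the internal modes. The output fidelity $F$ satisfies
\begin{equation}\label{odds}
\frac F{1-F}=\frac{\|t\|_C^2}{\sum_\mu\|v_\mu\|_C^2}.
\end{equation}
The expanded vector is fixed by $m_j\cdot\sigma\otimes I$. Every linear
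combination of these vectors over $\alpha$ is a product vector, so its
$2\times2$ coefficient matrix has zero determinant. These two facts give
\begin{equation}\label{constraints}
t=\sum_\mu M_\mu v_\mu,\qquad t_jt_j^T=\sum_\mu v_{\mu,j}v_{\mu,j}^T ,
\end{equation}
where $M_\mu$ multiplies bin $j$ by $m_{j\mu}$.

Let $g$ be uniform on the unit sphere of $\mathbb R^3$, and let $S_g$ have the
signs $\sgn(g\cdot m_j)$. Since $\E[g\,\sgn(g\cdot m)]=m/2$ for a unit vector
$m$, we have
\begin{equation}\label{half}
M_\mu=2\,\E[g_\mu S_g].
\end{equation}
Hence $t=2\,\E[S_g\sum_\mu g_\mu v_\mu]$. The triangle inequality, (\ref{K}) and
$\E g_\mu g_\nu=\delta_{\mu\nu}/3$ give
\begin{equation}
\|t\|_C\le2\sqrt K\;\E\Big\|\sum_\mu g_\mu v_\mu\Big\|_C
\le2\sqrt K\Big(\frac13\sum_\mu\|v_\mu\|_C^2\Big)^{1/2},
\end{equation}
which proves (\ref{43}).

\emph{The chain.} For an operator $\omega$ on two qubits put
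$W(\omega)=4\tr\Phi\omega-3\tr\omega$. We prove by induction on $N$ that every
output satisfies
\begin{equation}\label{chain}
W(\omega)\le\Big(\prod_{l=1}^N\frac{4K_l-1}{4K_l+3}\Big)\tr\omega ,
\end{equation}
where a factor with $K_l=\infty$ is read as $1$. For $N=0$ one node holds both
qubits, and (\ref{chain}) only says that the fidelity is at most one.

Let $C$ and $K$ belong to the first link, and let $w\ge0$ be the product of the
factors of the other links. As before, Alice's filter is $|j\rangle\mapsto a_j$
with unit vectors $a_j$. The other links and the Kraus operators of the other
nodes define a completely positive map $\Lambda$ from system $b$ of the first
link to Bob's qubit. For a block matrix $Z\ge0$ put
\begin{equation}
\omega(Z)=\sum_{j,j'}a_ja_{j'}^\dagger\otimes
\Lambda\big(|j\rangle\langle j'|\otimes Z_{jj'}\big).
\end{equation}
The actual output is $\omega(C)$. The node next to Alice could prepare
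$\sum a_ja_{j'}^\dagger\otimes|j\rangle\langle j'|\otimes Z_{jj'}$ by itself and
keep the qubit. Thus $\omega(Z)$ is an output of the chain without its first
link, and the induction hypothesis gives
\begin{equation}\label{hyp}
W(\omega(Z))\le w\tr\omega(Z)\quad\text{for all }Z\ge0 .
\end{equation}

We now find a part of $C$ that has substantial weight but fidelity at most
$3/4$. Define
\begin{equation}
\hat C_{jj'}=|\langle a_j|a_{j'}\rangle|^2C_{jj'},\qquad\text{that is,}\qquad
\hat C=\frac12\Big(C+\sum_\mu M_\mu CM_\mu\Big).
\end{equation}
The three functions $\sqrt3\,g_\mu$ are orthonormal. Bessel's inequality and
(\ref{half}) give
$\frac34\sum_\mu\|M_\mu v\|_C^2\le\E\|S_gv\|_C^2\le K\|v\|_C^2$ for every $v$.
Therefore
\begin{equation}\label{part}
\theta\hat C\le C,\qquad \theta=\frac6{4K+3}.
\end{equation}

Next consider the positive operator on qubits $1,2,3$ and Bob's qubit $4$,
\begin{equation}
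\Xi=\sum_{j,j'}(a_j\otimes a_j\otimes\bar a_j)
(a_{j'}\otimes a_{j'}\otimes\bar a_{j'})^\dagger\otimes
\Lambda\big(|j\rangle\langle j'|\otimes C_{jj'}\big).
\end{equation}
It is symmetric under the exchange of qubits $1$ and $2$, and
\begin{equation}
\tr_{23}\Xi=\omega(\hat C),\qquad
2\langle\Phi^+|_{23}\,\Xi\,|\Phi^+\rangle_{23}=\omega(C).
\end{equation}
Two Bell projectors that share one qubit have a product of norm $1/2$, so their
sum has norm $3/2$. This is the familiar bound behind optimal cloning
\cite{Cerf}. We use it twice:
\begin{align}
\tr\Phi\,\omega(\hat C)&=\tfrac12\tr(\Phi_{14}+\Phi_{24})\Xi
\le\tfrac34\tr\omega(\hat C),\label{clone1}\\
\tr\omega(C)&=\tr(\Phi_{13}+\Phi_{23})\Xi\le\tfrac32\tr\omega(\hat C).
\label{clone2}
\end{align}
Equation (\ref{clone1}) says that $W(\omega(\hat C))\le0$. By (\ref{part}) we may
apply (\ref{hyp}) to $Z=C-\theta\hat C$, and with (\ref{clone2}) we find
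\begin{equation}
W(\omega(C))\le W(\omega(C-\theta\hat C))\le w\tr\omega(C-\theta\hat C)
\le w\Big(1-\frac{2\theta}3\Big)\tr\omega(C).
\end{equation}
Since $1-2\theta/3=(4K-1)/(4K+3)$, this proves (\ref{chain}).

The function $G(x)=1-\prod_l[1-2x/(K_l+1)]$ is concave on $[0,1]$ and vanishes
at $0$. Also $4/(4K_l+3)\ge1/(K_l+1)$. Equations (\ref{chain}) and (\ref{FN})
therefore give
\begin{equation}
4(1-F_N^{\rm opt})\ge G(1/2)\ge G(1)/2=1-F_N ,
\end{equation}
which completes the proof of (\ref{main}).

\emph{A computable limit.} Say that a bipartite operator $\rho$ has ratio
$\kappa$ if $\sigma\le\rho\le\kappa\sigma$ for some unnormalized separable
$\sigma$. The least ratio is the projective robustness of Ref.~\cite{Regula}.
For arbitrary link states with ratios $\kappa_l$, we claim that
\begin{equation}\label{upper}
F_N^{\rm opt}\le\frac12\Big(1+\prod_{l=1}^N\frac{\kappa_l-1}{\kappa_l+1}\Big).
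\end{equation}
For $N=1$ this is Regula's bound. Indeed, local filters preserve a ratio, and on
two qubits
$\tr\Phi\rho\le\kappa\tr\Phi\sigma\le\kappa\tr(I-\Phi)\sigma
\le\kappa\tr(I-\Phi)\rho$.

For two adjacent links write $\sigma_i=\rho_i^++\rho_i^-$ and
$\rho_i=\kappa_i\rho_i^++\rho_i^-$ with $\rho_i^\pm\ge0$. The middle node is
finally discarded, so its Kraus operator may be taken to be a bra. Let
$G_{\pm\pm}$ be the result of applying it to $\rho_1^\pm\otimes\rho_2^\pm$. The
swapped state is
\begin{equation}
\rho=\kappa_1\kappa_2G_{++}+\kappa_1G_{+-}+\kappa_2G_{-+}+G_{--}.
\end{equation}
Swapping with a separable link gives a separable state, so the sum of $G$ over
either index is separable. Put
$\kappa=(\kappa_1\kappa_2+1)/(\kappa_1+\kappa_2)\ge1$. Then
\begin{align}
\sigma'&=\kappa\kappa_1(G_{++}+G_{+-})+(G_{-+}+G_{--})
+(\kappa\kappa_2-1)(G_{++}+G_{-+})\nonumber\\
&=\kappa_1\kappa_2G_{++}+\kappa\kappa_1G_{+-}+\kappa\kappa_2G_{-+}+G_{--}
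\end{align}
is separable and $\rho\le\sigma'\le\kappa\rho$. So $\rho$ has ratio $\kappa$,
and $(\kappa-1)/(\kappa+1)$ is the product of the two corresponding factors.
Induction gives (\ref{upper}). The factors have the form of Birkhoff's
contraction coefficient \cite{Reeb}.

For a link (\ref{link}) with $C$ positive definite, every product vector in the
support of $\rho_C$ lies in a single bin. The projective robustness is thus the
optimally scaled condition number
\begin{equation}
\kappa=\min\{\kappa':\ D\le C\le\kappa'D\ \text{for some block-diagonal }D\}.
\end{equation}
We show that the filter (\ref{filter}) comes close to this limit:
\begin{equation}\label{ck}
1+c_k^2(\kappa-1)\le K\le R\le\kappa,\qquad c_k=4^{-k}\binom{2k}{k}.
\end{equation}
Here $c_1^2=1/4$ and $c_2^2=9/64$. The Appendix shows that $c_k^2$ cannot be
increased, even as a lower bound on $R$. As a statement about matrices, a bound
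$\kappa\le{\rm const}\cdot K$ for $k=1$ follows from Tselishchev's rescaling
theorem for unconditional frames \cite{Tselishchev}. That paper also remarks on
an extension to higher rank and does not determine the best constants. Our proof
uses Gaussian rounding in the manner of Rietz \cite{Rietz}.

Only the first inequality in (\ref{ck}) remains to be proved. In the variable
$D'=\kappa'D$, the constraints $C\le D'\le\kappa'C$ define a strictly feasible
semidefinite program. By duality there are $X,Y\ge0$ with equal diagonal blocks
such that $\tr CY=1$ and $\tr CX=\kappa$. For the optimal $D$,
\begin{equation}
\kappa=\tr CX\le\kappa\tr DX=\kappa\tr DY\le\kappa\tr CY=\kappa,
\end{equation}
so $\tr DX=1$. Let $L$ be block diagonal with blocks $X_{jj}^{1/2}$. Write
$X=L\tilde XL$ and $Y=L\tilde YL$, where $\tilde X,\tilde Y\ge0$ have identity
diagonal blocks; on the kernel of $L$ take both to be the identity. Let $x$ and
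$y$ be independent circular complex Gaussian vectors with covariances $\tilde X$
and $\tilde Y$, and choose
\begin{equation}
s_j=\sgn\re(x_j^\dagger y_j),\qquad t=SLy .
\end{equation}
Then $\E\|St\|_C^2=\tr CY=1$. By unitary invariance,
$\E[s_jy_jx_j^\dagger]$ is a multiple of the identity. Taking the trace shows
that the multiple is
\begin{equation}\label{gauss}
\frac1k\E|\re(x_j^\dagger y_j)|=\frac{\E|y_j|}{k\sqrt\pi}
=\frac{\Gamma(k+1/2)}{k!\,\sqrt\pi}=c_k .
\end{equation}
Hence $z_j=s_jy_j-c_kx_j$ has covariance $(1-c_k^2)I$ and is uncorrelated with
$x_j$. It is also uncorrelated with every $x_{j'}$, because
$\E[x_{j'}|x_j,y]=\tilde X_{j'j}x_j$. From $t=c_kLx+Lz$ and $C\ge D$ we get
\begin{equation}
\E\|t\|_C^2\ge c_k^2\tr CX+(1-c_k^2)\tr DX=1+c_k^2(\kappa-1).
\end{equation}
Some sample has a ratio $\|t\|_C^2/\|St\|_C^2$ at least this large, which proves
(\ref{ck}).

Tensor products of the matrices $D$, $X$ and $Y$ show that $n$ independent pairs
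have projective robustness $\kappa^n$. For dephasing, the block size stays equal
to one for all $n$, and so
\begin{equation}\label{exponent}
\frac1{\kappa^n+1}\le1-F_1^{\rm opt}\le1-F_1\le\frac4{\kappa^n+7}.
\end{equation}
Thus, for every maximally correlated state with $C>0$, the optimal LOCC error
exponent for one heralded Bell pair is $\ln\kappa$, the same as for
non-entangling operations. For $N$ such links with $\kappa>1$ and a target
fidelity $1/2<F_*<1$, put $J=\coth[|\ln(2F_*-1)|/(2N)]$. By (\ref{FN}),
(\ref{upper}) and (\ref{ck}), the least number of pairs that each link must hold
in a successful attempt obeys
\begin{equation}
\frac{\ln J}{\ln\kappa}\le n_{\min}\le
\Big\lceil\frac{\ln(4J-3)}{\ln\kappa}\Big\rceil .
\end{equation}
The gap between these bounds stays bounded as $N$ grows.

\emph{Exactly optimal repeaters.} If $K_l=\kappa_l$ on every link, then
(\ref{FN}) equals (\ref{upper}) and the protocol is exactly optimal. This holds
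when $k=1$, $C$ has positive entries, and $SC^{-1}S$ has nonnegative entries for
some $S$. The argument is Bauer's scaling of matrices with checkerboard signs
\cite{Bauer}.

The matrix $SC^{-1}SC$ has positive entries, so it has a positive eigenvector
$t$, with eigenvalue $\varrho$. Then $Ct=\varrho\,SCSt$, which gives
$K\ge\varrho$. Let $D$ be the positive diagonal matrix with $Dt=Ct$. The
nonnegative matrices $D^{-1}C$ and $SC^{-1}SD$ have the positive eigenvector
$t$, so their spectral radii are $1$ and $\varrho$. This means
$D/\varrho\le C\le D$, and hence $K=\kappa=\varrho$. The sign conditions pass to
tensor products, so for $n$ independent pairs on each of $N$ equal links
\begin{equation}\label{exact}
F_N^{\rm opt}=F_N=
\frac12\Big[1+\Big(\frac{\varrho^n-1}{\varrho^n+1}\Big)^N\Big].
\end{equation}

A Gaussian random delay of variance $2\gamma$ gives
$C_{jj'}=\sqrt{w_jw_{j'}}\,e^{-\gamma(\omega_j-\omega_{j'})^2}$. For
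$\omega_1<\dots<\omega_d$ all minors of this matrix are positive \cite{Karlin},
so $C^{-1}$ has the signs $(-1)^{j+j'}$. Splitting the bins into even and odd
ones is therefore optimal among all LOCC protocols. The same splitting is used
in time-frequency grid codes \cite{Fabre}.

For equal spacing $\Delta$ put $q=e^{-\gamma\Delta^2}$, and take $w_j=1/d$, which
does not affect $K$. With two bins, $2F_1-1=q$. With three bins the vector $t$
is symmetric, $t=(a,b,a)$, and maximizing $4qab/[2(1+q^4)a^2+b^2]$ gives
\begin{equation}
2F_1-1=q\sqrt{2/(1+q^4)},\qquad P=2/3 .
\end{equation}
As $d\to\infty$, $\varrho$ tends to $f(0)/f(\pi)$, where
$f(\phi)=\sum_{j\in\mathbb Z}q^{j^2}e^{ij\phi}$. The constant vector $t$
attains this value in the limit. It cannot be exceeded, because the spectrum of
the Toeplitz matrix $dC$ lies between $\min f=f(\pi)$ and $\max f=f(0)$. For
$q=0.8$, one pair thus gives the fidelity $0.9$ with two bins, $0.976$ with three
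bins, and about $1-3\times10^{-5}$ with a wide comb.

\emph{Comparison with the earlier DEP repeater.} The link state of
Ref.~\cite{Wang} has weight $F>1/8$ on the ideal DEP and weight $(1-F)/7$ on
each of seven orthogonal states obtained by polarization flips and a phase flip.
The projector onto the span of these eight states is separable, so the state has
ratio $7F/(1-F)$. A polarization flip is locally visible as a mismatch between
polarization and frequency. If the flipped pairs are discarded (compare
Ref.~\cite{Xiao}), each remaining pair is a two-bin dephased link with this same
ratio. Hence (\ref{exact}), with
\begin{equation}
\varrho=\frac{7F}{1-F},
\end{equation}
is the exact optimum for this model, for all $n$ and $N$.

The protocol of Ref.~\cite{Wang} corrects the flips instead. With two pairs it
reaches the odds $[(4F+3)/(4-4F)]^2$, which are below the optimum by the factor
$[28F/(4F+3)]^2$. At $F=1/2$ its fidelity is $25/29$, while the optimum is
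$49/50$. The price of the optimum is that only a fraction $(6F+1)/7$ of the
pairs passes the test for flips. (We compare with the ideal formula of
Ref.~\cite{Wang}. Its formula for imperfect operations returns fidelity one in
the limit of perfect operations, which (\ref{upper}) excludes.)

\emph{Imperfect operations.} Noisy local operations are themselves LOCC, so all
the upper bounds above remain valid for them. For our protocol we use the two
parameters of Refs.~\cite{Briegel,Wang}. Suppose that each of the $2N$ filtered
qubits is completely depolarized with probability $1-p_1$, and that each bit of
each Bell measurement is misread independently with probability $1-\eta$. The
correlations $\langle\sigma_z\sigma_z\rangle$, $\langle\sigma_x\sigma_x\rangle$
and $-\langle\sigma_y\sigma_y\rangle$ multiply under swapping. A depolarized
qubit multiplies each of them by $p_1$. A Bell measurement multiplies the first
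two by $2\eta-1$ and the third by $(2\eta-1)^2$. With $T=2F_N-1$ and
$h=(2\eta-1)^{N-1}$, the final fidelity is
\begin{equation}
F_N(p_1,\eta)=\tfrac14\big[1+p_1^{2N}h\,(1+T+hT)\big].
\end{equation}
We make no claim of optimality at fixed $p_1,\eta<1$.

\section{Conclusion}\label{s4}

We have shown that one frequency-splitting filter per link, followed by
entanglement swapping, is nearly optimal for every frequency-preserving noise.
No nested or collective LOCC protocol on the same link states can lower the
heralded infidelity by more than a factor of four. For one link the sharp factor
is $4/3$. For dephasing the protocol attains the error exponent of non-entangling
operations, and for Gaussian jitter and the DEP noise model of Wang et al.\ it
attains the optimal fidelity itself. The best constant for long chains, which lies
between $4/3$ and $4$, and the best fidelity at a prescribed success probability
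are not determined here.

\appendix
\section{Sharpness of the constants}

The examples adapt the sphere construction that shows the sharpness of the little
Grothendieck inequality \cite{Pisier}. We regard vectors as functions on the
bins, with the inner product given by the average $\E$ over bins. For orthogonal
subspaces $\mathcal X,\mathcal Y$ with projectors $\Pi_X,\Pi_Y$ and for
$\lambda>1$, put
\begin{equation}
C=\lambda\Pi_X+\lambda^{-1}\Pi_Y+(I-\Pi_X-\Pi_Y).
\end{equation}
The normalization of $C$ does not affect $K$, $R$ or $\kappa$.

\emph{The constant $4/3$.} Take $k=1$. Label the bins by unit vectors
$m_j\in\mathbb R^3$ forming a finite set that is invariant under signed
permutations of the coordinates. Let $\mathcal X$ be the constant functions and
$\mathcal Y$ the linear functions of $m_j$. Let $a_j$ have Bloch vector $m_j$.
The filters $A|j\rangle=a_j$, $B|j\rangle=\sqrt2\,\bar a_j$ have $t_j=1$ and
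$v_{\mu,j}=m_{j\mu}$, so $R\ge\lambda^2$ by (\ref{odds}). On the other hand,
$K=\max_S\|C^{1/2}SC^{-1/2}\|^2$, and so
\begin{equation}
\lim_{\lambda\to\infty}\frac K{\lambda^2}=\max_S\|\Pi_XS\Pi_Y\|^2
=3\max_{u\in\mathbb R^3,\,|u|=1}\big(\E|u\cdot m_j|\big)^2 .
\end{equation}
This tends to $3/4$ as the points become uniformly distributed on the sphere.
Since $K\to\infty$, the factor $4/3$ is sharp in both (\ref{43}) and
(\ref{main}).

\emph{The constant $c_k^2$.} Fix $r\ge\max(k,3)$. Let $\mathcal Z$ be the set of
complex $k\times r$ matrices $z$ with $zz^\dagger=rI$, with its unitarily
invariant probability measure. Choose finite multisets
$\Sigma\subset\mathcal Z$ with three properties:
\begin{enumerate}
\item[(i)] $\Sigma$ is invariant under signed permutations of the columns, so
that $\E z=0$ and $\E z^\dagger z=kI$.
\item[(ii)] A polynomial of degree four in the entries that vanishes on $\Sigma$
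vanishes on $\mathcal Z$.
\item[(iii)] The empirical measures converge weakly to the invariant measure.
\end{enumerate}
Property (ii) needs only a fixed finite set of points. Adding these points and
symmetrizing does not affect (iii), so such multisets exist.

The bins are the pairs $(x,y)\in\Sigma\times\Sigma$. Let $\mathcal X$ consist of
the functions $x\xi$ and $\mathcal Y$ of the functions $yu$, with
$\xi,u\in\mathbb C^r$. By (i) these spaces are orthogonal and
$\|x\xi\|^2=k|\xi|^2$. The projectors $\Pi_X$ and $\Pi_Y$ have the same diagonal
blocks, because $xx^\dagger=yy^\dagger$. Using them as dual variables, and
$D=I/\lambda$ as the primal variable, gives $\kappa=\lambda^2$.

Fix $\Sigma$ and let $\lambda\to\infty$. Take filters whose odds are
asymptotic to $R$, normalized by $\sum_\mu\|v_\mu\|^2=1$. Then $\|t\|\le1$ by
(\ref{constraints}). The numerator of (\ref{odds}) is at most
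$\lambda\|\Pi_Xt\|^2+1$. The denominator is at least $1/\lambda$, and also at
least $\sum_\mu\|(I-\Pi_Y)v_\mu\|^2$. Since $R\ge c_k^2\lambda^2$, the last sum
tends to zero. Passing to a convergent subsequence, we obtain a limit point with
\begin{equation}
\limsup_{\lambda\to\infty}R/\kappa\le\|\Pi_Xt\|^2,\qquad v_\mu=yu_\mu,\qquad
t(x,y)\,t(x,y)^T=yUy^T .
\end{equation}
Here $U=\sum_\mu u_\mu u_\mu^T$ is symmetric, with rank at most $3$ and trace
norm at most $1/k$.

If $k\ge2$, all $2\times2$ minors of $yUy^T$ vanish on $\Sigma$, and hence on
$\mathcal Z$ by (ii). The Takagi factorization of $U$ then shows that $U$ has
rank at most one, so $U=uu^T$ with $k|u|^2\le1$. For every $k$,
\begin{equation}\label{proj}
\|\Pi_Xt\|=\max_{k|\xi|^2=1}\E\re[(x\xi)^\dagger t]
\le\max_{\xi,U}\E\Big|\re\sqrt{(x\xi)^\dagger\,yUy^T\,\overline{x\xi}}\Big| ,
\end{equation}
where $U$ ranges over the compact set just described. The integrand does not
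depend on the branch of the root and is jointly continuous. By (iii), the right
side converges to its value for the invariant measure.

For that measure, $x\xi/|\xi|$ and $yu/|u|$ are distributed as $k$ coordinates of
independent uniform points on the sphere of radius $\sqrt r$ in $\mathbb C^r$;
for $k=1$, $y$ is itself such a point. The integrand is homogeneous of degree one
in each point. The average is therefore $\beta_r^2$ times the Gaussian average,
where $\beta_r=\sqrt r/\E|\zeta|\to1$ and $\zeta$ is a standard complex Gaussian
vector in $\mathbb C^r$. For $k\ge2$ the Gaussian average is at most $c_k$, by
(\ref{gauss}). For $k=1$ it equals
\begin{equation}\label{three}
\pi^{-1/2}\,\E\big|\tau_1\zeta_1^2+\tau_2\zeta_2^2+\tau_3\zeta_3^2\big|^{1/2},
\end{equation}
where the $\tau_i\ge0$ are the Takagi values of $U$ and $\sum_i\tau_i\le1$.

To bound (\ref{three}), write
$\tau_1\zeta_1^2+\tau_2\zeta_2^2=\zeta_+\zeta_-$ with
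$\zeta_\pm=\sqrt{\tau_1}\,\zeta_1\pm i\sqrt{\tau_2}\,\zeta_2$. Each of
$\zeta_\pm$ is a circular Gaussian of variance $\tau_1+\tau_2$, and the phase of
their product is uniform given their moduli. For fixed $b\in\mathbb C$, let
$H(\chi)$ be the average of $|\chi e^{i\phi}+b|^{1/2}$ over $\phi$. As the
circular mean of a subharmonic function, $H$ is convex in $\ln\chi$. Hence
\begin{equation}
\E|\zeta_+\zeta_-+b|^{1/2}=\E H(|\zeta_+||\zeta_-|)
\le\tfrac12\E\big[H(|\zeta_+|^2)+H(|\zeta_-|^2)\big]
=\E\big|(\tau_1+\tau_2)\zeta_1^2+b\big|^{1/2}.
\end{equation}
Merging two coefficients in this way twice bounds (\ref{three}) by
$\pi^{-1/2}\E|\zeta_1|=1/2=c_1$.

Letting first $\lambda$, then $\Sigma$, and then $r$ grow, we obtain links with
$\kappa\to\infty$ and $R/\kappa\to c_k^2$. So the constant in (\ref{ck}) is the
best possible for every $k$.

\end{document}
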